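\documentclass[a4paper,11pt,reqno]{amsart}

\usepackage{amsthm,amssymb,amsmath}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}

\theoremstyle{definition}
\newtheorem*{definition}{Definition}
\newtheorem*{claim}{Claim}
\newtheorem*{example}{Example}

\newcommand{\F}{\mathbf{F}}
\newcommand{\Z}{\mathbf{Z}}
\newcommand{\ff}{\mathbf{f}}
\newcommand{\pp}{\mathfrak{p}}
\newcommand{\Mat}{\mathrm{Mat}}
\DeclareMathOperator{\im}{im}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\hcf}{hcf}
\DeclareMathOperator{\lcm}{lcm}
\DeclareMathOperator{\Tor}{Tor}

\begin{document}

\begin{abstract}
Similarity classes of matrices are said to commute if they have commuting
representatives. We decide when this happens for classes whose cyclic blocks
are all repeated sufficiently often, relative to the degrees of their minimum
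polynomials: over a perfect field, any number of such classes commute if and
only if two explicit divisibility conditions hold.

The main step is an existence theorem for nilpotent classes, valid over every
field. Let $\lambda$ and $\mu$ be partitions of $n$ with parts at most $h$, and
call a part frequent if it occurs at least $6h^9$ times. If each partition has a
frequent part which is at least half of its largest part, and one of them has a
second frequent part, then the corresponding nilpotent classes commute. We show
that the factor of one half is best possible, and that the second frequent part
cannot be dispensed with.
\end{abstract}

\title[Commuting classes with repeated blocks]
{On commuting classes of matrices with repeated blocks}
\author{Claude}
\date{Autonomous unpublished manuscript}

\maketitle

\section{General introduction}

Let $K$ be a field. Similarity classes $C_1,\dots,C_k$ in $\Mat_n(K)$ are said to
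\emph{commute} if there are matrices $X_i\in C_i$ which commute in pairs.
Britnell and Wildon \cite{BW} asked which pairs of classes commute. They showed
that over a finite field the question reduces to one about nilpotent classes, and
so about pairs of partitions, and that the answer can depend on the field. Our
purpose is to answer the question for classes whose cyclic blocks occur with large
multiplicity.

The nilpotent problem is described in Ko\v{s}ir's survey \cite{Kosir} as the
central open problem of its subject. Much is known about the \emph{generic}
nilpotent matrix commuting with a given one; see \cite{Basili} and \cite{IKM}.
The full list of classes commuting with a given class is known for some special
shapes. These include partitions with no part greater than $2$, which commute
with everything (\cite{BW}, \cite{Oblak}), and, under restrictions on the field,
partitions with two equal parts \cite{BDKOS} and hooks \cite{KK}. The closest
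antecedents of our results are the first of these, and the theorem that two almost
rectangular refinements of one partition commute \cite[Proposition~4.2]{BW}.

There are four further sections. In \S 2 we give a new construction of commuting
matrices. It leads to Theorem~\ref{thm:lower}, which says that a commuting pair of
partitions continues to commute when either member is lowered in the dominance
order, provided that enough large parts are adjoined to both.

Our main result on nilpotent classes, Theorem~\ref{thm:main}, is proved in \S 3.
Suppose that two partitions of $n$ have no part greater than $h$, and call a part
\emph{frequent} if it occurs at least $6h^9$ times. The theorem states that the
two classes commute over every field, provided that each partition has a frequent
part which is at least half of its largest part, and that one of them has a second
frequent part. Nothing more is assumed about the remaining parts. Once
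$n\ge 6h^{11}$ each partition has some frequent part. The classes can then fail to
commute in only two ways: either one partition has a part more than twice as large
as each of its frequent parts, or both are rectangular apart from a number of parts
bounded in terms of $h$. Any dependence on the field is confined to the same cases.

In \S 4 we pass to arbitrary similarity classes over a perfect field.
Theorem~\ref{thm:general} gives two divisibility conditions which are always
necessary for $C_1,\dots,C_k$ to commute, and shows that they are sufficient when
every cyclic block is repeated often enough. In form this resembles Wilson's
existence theorem for block designs \cite{Wilson}.

Finally, we show in \S 5 that both kinds of exception to Theorem~\ref{thm:main}
occur in arbitrarily large dimensions. The second is the more delicate:
Theorem~\ref{thm:obstruction} implies, for instance, that no nilpotent matrix with
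blocks $(4,\dots,4,2)$ commutes with one with blocks $(6,\dots,6)$, over any field.
We do not classify all of the exceptions, and we have not tried to find the best
exponent in the bound $6h^9$.

\subsection{Background definitions}
Our notation for partitions and classes follows \cite{BW}. Results from that paper
are cited by their numbers in the version dated 15 December 2009.

\subsubsection*{Partitions.}
A partition $\lambda$ has parts $\lambda(1)\ge\lambda(2)\ge\cdots$, with sum
$|\lambda|$. Parts equal to $0$ are ignored. The partition $\lambda+\mu$ is formed
by pooling the parts of $\lambda$ and $\mu$, and $t\lambda$ is the sum of $t$
copies of $\lambda$. A partition of the form $t\lambda$ is \emph{$t$-divisible}.
The \emph{rectangular} partition with $m$ parts equal to $a$ is written $(a^m)$.

If $|\nu|=|\tau|$, then $\nu\unlhd\tau$ means that
$\nu(1)+\dots+\nu(i)\le\tau(1)+\dots+\tau(i)$ for all $i$. In this case $\nu$ has
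at least as many parts as $\tau$.

\subsubsection*{Similarity classes.}
A similarity class is specified by its \emph{cycle type} $\prod_f f^{\lambda_f}$.
Here $f$ runs over the monic irreducible factors of the minimum polynomial, and
each part $a$ of $\lambda_f$ records a cyclic block with minimum polynomial $f^a$.
The nilpotent class with partition $\lambda$ is denoted by $N(\lambda)$.

\subsubsection*{Modules.}
Let $S=K[x,y]$. A commuting pair of nilpotent matrices is the same thing as a
finite-dimensional $S$-module on which $x$ and $y$ act nilpotently. The partitions
$\lambda$ and $\mu$ associated with $x$ and $y$ will be called the
\emph{$x$-partition} and the \emph{$y$-partition} of the module, and we say that
the module \emph{realizes} $(\lambda,\mu)$. Taking direct sums of modules adds the
partitions.

For positive integers $a$ and $b$ we put
\[
R(a,b)=S/(x^a,y^b).
\]
This module realizes $((a^b),(b^a))$. When $a$ and $b$ are fixed we write $R$ for
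$R(a,b)$, and $A$ for $K[x]/(x^a)$. Free $A$-modules of finite rank are injective.

If $a$ divides $b$ and $Y\in N(b^m)$, then $Y^{b/a}\in N(a^{mb/a})$. In particular,
rectangular partitions of the same integer $n$ always commute, since they are
represented by powers of one element of $N(n)$.

\section{Commuting classes and the dominance order}

Throughout this section $a$ and $b$ are fixed. In \S 2.1 we construct a module
which, up to free summands, takes its $x$-partition from one quotient of a given
$R$-module and its $y$-partition from another. In \S 2.2 we use this construction
to lower one partition of a commuting pair while leaving the other alone.

\subsection{A gluing construction}

The next lemma is an explicit form of a mapping cone built from the cohomology
operators of the complete intersection $R$; for these operators see
\cite{Eisenbud}. Cones of cohomology classes have been used in a similar spirit to
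construct modules of constant Jordan type, in \cite{CFP} and \cite{BP}. The proof
below requires none of this theory.

\begin{lemma}\label{lemma:glue}
Let $U$ and $V$ be finite-dimensional $R$-modules, and suppose that $U$ can be
generated by $g$ elements. Let $\alpha,\beta:U\to V$ be injective homomorphisms.
Let $\lambda$ be the $x$-partition of $V/\alpha U$, and let $\mu$ be the
$y$-partition of $V/\beta U$. Then there is an $R$-module $M$ which realizes
\[
\bigl(\lambda+(a^{bg}),\ \mu+(b^{ag})\bigr).
\]
Moreover there are an $R$-linear map $V\to M$ and a $K[y]$-linear map
$M\to V/\beta U$ whose composite is the quotient map.
\end{lemma}

\begin{proof}
Let $P=S^g$, choose a surjection $p\mapsto\overline{p}$ from $P$ to $U$, and let
$Q$ be its kernel. Then $Q$ contains $x^aP$ and $y^bP$. Define $M=(V\oplus Q)/H$,
where
\[
H=\bigl\{(\alpha\overline{p}+\beta\overline{p'},\ -x^ap-y^bp')
\mid p,p'\in P\bigr\}.
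\]
Taking $p$ and $p'$ in $Q$, we see that $x^a$ and $y^b$ annihilate $M$. So $M$ is
an $R$-module, with an obvious map $V\to M$.

We determine the structure of $M$ over $K[x]$. Let $P_0$ consist of the elements
of $P$ of degree less than $b$ in $y$, and let $Q_0=Q\cap P_0$. Then
$P=P_0\oplus y^bP$ and $Q=Q_0\oplus y^bP$. The $K[x]$-module $P_0$ is free of rank
$bg$, and so is $Q_0$, since it has finite codimension in $P_0$. Put
\[
H_1=\{(\alpha\overline{p},-x^ap)\mid p\in P_0\},\qquad
H_2=\{(\beta\overline{p},-y^bp)\mid p\in P\}.
\]
If $p=y^bp'$, then $(\alpha\overline{p},-x^ap)=(0,-y^bx^ap')$ lies in $H_2$.
Hence $H=H_1+H_2$. Since $y^b$ acts injectively on $P$, we have
$V\oplus Q=(V\oplus Q_0)\oplus H_2$, and therefore
\[
M\cong (V\oplus Q_0)/H_1
\]
as $K[x]$-modules.

Because $\alpha$ is injective, $H_1\cap Q_0=x^aQ_0$. Because $P_0$ maps onto $U$,
the projection of $H_1$ to $V$ is $\alpha U$. So there is an exact sequence of
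$A$-modules
\[
0\longrightarrow Q_0/x^aQ_0\longrightarrow M\longrightarrow V/\alpha U
\longrightarrow 0,
\]
in which the surjection induces the quotient map on $V$. The first term is
isomorphic to $A^{bg}$, so the sequence splits, and the $x$-partition of $M$ is
$\lambda+(a^{bg})$. The remaining assertions follow from the same argument with
the roles of $(x,a,\alpha)$ and $(y,b,\beta)$ exchanged.
\end{proof}

\subsection{Lowering a partition}

The following fact is standard. We include a proof to make it clear that it holds
over every field.

\begin{lemma}\label{lemma:flag}
Let $T$ be a nilpotent $K[x]$-module with partition $\tau$, and let
$\nu\unlhd\tau$ have $r$ parts. There is a chain of submodules
$0=T_0\subset T_1\subset\dots\subset T_r=T$ such that $T_i/T_{i-1}$ is cyclic of
dimension $\nu(i)$ for each $i$.
\end{lemma}

\begin{proof}
Let $c=\nu(1)$, and choose $j$ with $\tau(j)\ge c>\tau(j+1)$. Let $u$ and $u'$
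generate the $j$-th and $(j+1)$-th cyclic summands of $T$, where $u'=0$ if
$\tau(j+1)=0$. The submodule $T_1$ generated by $x^{\tau(j)-c}u+u'$ has dimension
$c$. The sum of the two summands becomes cyclic modulo $T_1$. So the partition
$\tau'$ of $T/T_1$ is obtained from $\tau$ by replacing $\tau(j)$ and $\tau(j+1)$
with the single part $\tau(j)+\tau(j+1)-c$.

The sum of the first $i$ parts of $\tau'$ is at least $ic$ if $i<j$, and is
$\tau(1)+\dots+\tau(i+1)-c$ if $i\ge j$. In both cases it is at least
$\nu(2)+\dots+\nu(i+1)$. The lemma follows by induction on $r$.
\end{proof}

By theorems of Riedtmann \cite{Riedtmann} and Zwara \cite{Zwara}, a module and a
degeneration of it can be presented as the cokernels of two injections between the
same pair of modules. This is the idea behind the next proof. There is an extra
difficulty, in that the chain given by Lemma~\ref{lemma:flag} need not be
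invariant under $y$, and we overcome it by rescaling $y$.

\begin{definition}
An $S$-module $J$ is \emph{layered} if it has a $K[x]$-submodule $J_0$ such that
$J=J_0\oplus yJ_0\oplus y^2J_0\oplus\cdots$.
\end{definition}

A module annihilated by $y$ is layered, and so is a cyclic module on which $x$
acts as zero and $y$ acts nilpotently. Direct sums of layered modules are layered.

\begin{proposition}\label{prop:lower}
Let $T$ be a non-zero $R$-module realizing $(\tau,\sigma)$. Let $\nu\unlhd\tau$
have $r$ parts, and let $g\ge 2r^2$. Then there is an $R$-module $M$ realizing
\[
\bigl(\nu+(a^{bg}),\ \sigma+(b^{ag})\bigr).
\]
If $J$ is a layered direct summand of $T$, then $J$ is isomorphic to an
$R$-submodule of $M$ which is a direct summand of $M$ over $K[y]$.
\end{proposition}

\begin{proof}
Let $T_0\subset\dots\subset T_r$ be a chain of $K[x]$-submodules as in
Lemma~\ref{lemma:flag}. We make the space $T[s]$ of polynomials with coefficients
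in $T$ into an $R$-module by the rules
\[
x\cdot(us^j)=(xu)s^j,\qquad y\cdot(us^j)=(yu)s^{j+r}.
\]
For $j\ge 1$ define
\[
V_j=\begin{cases}
T_j & \text{if $j\le r$,}\\
y^iT & \text{if $ir<j\le (i+1)r$, where $i\ge 1$.}
\end{cases}
\]
Then $V=\bigoplus_j V_js^j$ is a finite-dimensional $R$-submodule of $T[s]$. So is
$U=\{v\in V\mid sv\in V\}$. We have $U=\bigoplus_j U_js^j$, where $U_j=T_j$ for
$j<r$, and $U_j=V_{j+1}$ for $j\ge r$.

Let $\alpha,\beta:U\to V$ be multiplication by $s$ and by $s-1$ respectively. Both
are injective homomorphisms. As a $K[x]$-module, $V/\alpha U$ is isomorphic to
$\bigoplus_{j\le r}T_j/T_{j-1}$, and so its $x$-partition is $\nu$. Evaluation at
$s=1$ is an $R$-linear map $V\to T$ which vanishes on $\beta U$, and it is
surjective since $V_r=T$. As $\dim V/\beta U=\dim V/\alpha U=\dim T$, it induces
an isomorphism $V/\beta U\cong T$.

For $j\ge r$ we have $U_{j+r}=yU_j$. Hence $U$ is generated by the spaces $U_js^j$
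with $1\le j<2r$. Each $U_j$ is a $K[x]$-submodule of $T$, and $\tau$ has at most
$r$ parts, so $U_j$ is generated over $K[x]$ by $r$ elements. Thus $U$ can be
generated by $g$ elements, and Lemma~\ref{lemma:glue} provides the module $M$.

Now let $J=\bigoplus_i y^iJ_0$ be a layered direct summand of $T$. The
$R$-submodule $\bigoplus_i (y^iJ_0)s^{(i+1)r}$ of $V$ is mapped isomorphically
onto $J$ by evaluation at $s=1$. This gives an $R$-linear map $J\to V\to M$. The
$K[y]$-linear composite $M\to V/\beta U\cong T\to J$ is a left inverse to it, and
the last assertion follows.
\end{proof}

In terms of classes, the first part of the proposition reads as follows.

\begin{theorem}\label{thm:lower}
Suppose that $N(\tau)$ and $N(\sigma)$ commute over $K$, and that $a\ge\tau(1)$
and $b\ge\sigma(1)$. If $\nu\unlhd\tau$ has $r$ parts, then $N(\nu+(a^{bg}))$ and
$N(\sigma+(b^{ag}))$ commute over $K$ for every $g\ge 2r^2$.
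\end{theorem}

\begin{corollary}\label{cor:stable}
Let $\lambda$ and $\mu$ be partitions of $n$ with no part greater than $a$. For
all sufficiently large $t$, the classes $N(\lambda+(a^t))$ and $N(\mu+(a^t))$
commute over every field.
\end{corollary}

\begin{proof}
Write $n=ma+c$ with $0\le c<a$. The partition $\tau=(a^m,c)$ dominates $\lambda$
and $\mu$, and $N(\tau)$ commutes with itself. Apply Theorem~\ref{thm:lower}, with
$b=a$, to each member of the pair in turn. This gives the result for one value of
$t$, which does not depend on the field. For larger values, add modules realizing
$((a),(a))$.
\end{proof}

\begin{example}
The classes $N(8,4)$ and $N(6,6)$ commute over no field
\cite[Proposition~4.9]{BW}. By the corollary, $N(8^{t+1},4)$ and $N(8^t,6,6)$
commute over every field when $t$ is large.
\end{example}

\section{Nilpotent classes with frequent parts}

This section is devoted to the following theorem.

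\begin{theorem}\label{thm:main}
Let $\lambda$ and $\mu$ be partitions of $n$ with no part greater than $h$. Call a
part of either partition \emph{frequent} if it occurs in that partition at least
$6h^9$ times. Suppose that
\begin{enumerate}
\item[(i)] each of $\lambda$ and $\mu$ has a frequent part which is at least half
of its largest part;
\item[(ii)] at least one of $\lambda$ and $\mu$ has frequent parts of two
different sizes.
\end{enumerate}
Then $N(\lambda)$ and $N(\mu)$ commute over every field.
\end{theorem}

Most of the parts of $\lambda$ and $\mu$ can be accounted for by a direct sum of
modules $R(c,d)$. We shall use the frequent parts to absorb whatever is left over.
Proposition~\ref{prop:lower} does this for leftover parts which are no larger than
the frequent ones. In \S 3.1 we prepare for parts up to twice that size, and in
\S 3.2 we assemble the proof.

\subsection{Modules with long blocks}

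\begin{lemma}\label{lemma:long}
Let $a$, $b$ and $c$ be positive integers. In each of the following cases there is
an $S$-module $E$, with a layered submodule $J$, such that $J$ is annihilated by
$x^a$ and $y^b$, and is a direct summand of $E$ over $K[x]$, and the stated
conditions hold.
\begin{enumerate}
\item[(i)] If $c\le a$, then $\dim J=a-c$, the $x$-partition of $E/J$ is
$(a+c)+(a^{2b-2})$, and the $y$-partition of $E$ is $(b^{2a})$.
\item[(ii)] If $c\le b$, then $\dim J=c$, the $x$-partition of $E/J$ is $(a^b)$,
and the $y$-partition of $E$ is $(b+c)+(b^{a-1})$.
\end{enumerate}
\end{lemma}

\begin{proof}
For (i), consider the skew diagram formed by the points $(i,j)\in\Z^2$ which lie
in one of the three rectangles
\[
\begin{array}{ll}
0\le i<a-c, & 1\le j\le b;\\
a-c\le i<a,\quad & 0\le j\le b-1;\\
a\le i<2a, & 1-b\le j\le 0.
\end{array}
\]
Let $E$ have these points as a basis. Let $x$ and $y$ act by increasing $i$ and
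$j$ respectively by $1$, where points outside the diagram are read as zero. If
$(i,j)$ and $(i+1,j+1)$ are in the diagram, then so are $(i+1,j)$ and $(i,j+1)$;
hence the two actions commute. There are $2a$ columns, each of length $b$. The row
$j=0$ has length $a+c$, the row $j=b$ has length $a-c$, and the other $2b-2$ rows
have length $a$. We take $J$ to be the span of the row $j=b$, which is annihilated
by $y$.

For (ii), take $E=S/(x^a,xy^b,y^{b+c})$ and $J=y^bE$. Then $J$ is cyclic of
dimension $c$, and is annihilated by $x$. The monomials $x^iy^j$ with $i<a$ and
$j<b$ span a complement to $J$ over $K[x]$.
\end{proof}

The submodules $J$ in this lemma contribute unwanted parts to the $x$-partition.
They will be removed by the following device.

\begin{lemma}\label{lemma:amalgam}
Let $J$ be a submodule of each of the $S$-modules $E$ and $M$. Suppose that $J$ is
a direct summand of $E$ over $K[x]$, and of $M$ over $K[y]$. Then there is an
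$S$-module which is isomorphic to $M\oplus E/J$ over $K[x]$, and to $E\oplus M/J$
over $K[y]$.
\end{lemma}

\begin{proof}
Take $(E\oplus M)/\{(u,-u)\mid u\in J\}$. If $E=J\oplus E'$ over $K[x]$, then this
module is isomorphic to $E'\oplus M$ over $K[x]$. The argument for $K[y]$ is the
same.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:main}}

The absorption of the leftover parts is carried out in the next proposition.

\begin{proposition}\label{prop:absorb}
Let $a$, $a'$ and $b$ be positive integers with $a'<a$. Let $\lambda_0$ and
$\mu_0$ be partitions of $n_0\ge 0$, with parts at most $2a$ and at most $2b$
respectively. Let $p$ and $G$ be positive integers such that
\[
pb\ge 2n_0,\qquad G\ge 2(2n_0+pab)^2+3n_0.
\]
Then over any field there is a module realizing
\[
\bigl(\lambda_0+({a'}^{\,pab})+(a^{bG}),\ \ \mu_0+(b^{\,paa'+aG})\bigr).
\]
\end{proposition}

\begin{proof}
Write $\lambda_0=\lambda^-+\lambda^+$, where $\lambda^+$ consists of the parts
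greater than $a$. Write $\mu_0=\mu^-+\mu^+$, where $\mu^+$ consists of the parts
greater than $b$. Let $l$ and $l'$ be the numbers of parts of $\lambda^+$ and
$\mu^+$ respectively.

Take a module from Lemma~\ref{lemma:long}(i) for each part $a+c$ of $\lambda^+$,
and a module from Lemma~\ref{lemma:long}(ii) for each part $b+c$ of $\mu^+$. Let
$E$ be their direct sum, and let $J$ be the sum of their distinguished submodules.
The $x$-partition of $E/J$ and the $y$-partition of $E$ are
\begin{equation}\label{eq:E}
\lambda^++(a^{(2b-2)l+bl'})\qquad\text{and}\qquad \mu^++(b^{\,2al+(a-1)l'}).
\end{equation}
The module $J$ is a layered $R$-module, of dimension
$(2al-|\lambda^+|)+(|\mu^+|-bl')$.

Let $J'$ be the module on which $x$ acts as zero, and whose $y$-partition is
$\mu^-+(b^{l'})$. Since $|\lambda_0|=|\mu_0|$, the dimension of $J\oplus J'$ is
\[
e=2al+|\lambda^-|\le 2n_0.
\]
We shall apply Proposition~\ref{prop:lower} with
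\[
T=J\oplus J'\oplus R^{\,pa'},\qquad \nu=\lambda^-+(a^{2l})+({a'}^{\,pab}).
\]
The $x$-partition of $T$ is $\tau=(a^{pa'b})+\tau'$, where $\tau'$ is a partition
of $e$ with parts at most $a$. Thus $|\nu|=|\tau|$. The number $r$ of parts of
$\nu$ satisfies
\[
e+pa'b\ \le\ pab\ \le\ r\ \le\ 2n_0+pab,
\]
where the first inequality holds because $pb(a-a')\ge pb\ge e$.

We check that $\nu\unlhd\tau$. If $i\le pa'b$, then the first $i$ parts of $\tau$
are equal to $a$, and no part of $\nu$ exceeds $a$. If $i>pa'b$, then the parts of
$\tau$ after the $i$-th have sum at most $\max(0,e+pa'b-i)$, while those of $\nu$
have sum at least $\max(0,r-i)$. In both cases the required inequality holds.

Let $g=G-2l-l'$; then $g\ge 2r^2$. Proposition~\ref{prop:lower} gives a module $M$
which contains $J$ as a submodule, and as a direct summand over $K[y]$. The
$x$-partition of $M$ and the $y$-partition of $M/J$ are
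\begin{equation}\label{eq:M}
\lambda^-+({a'}^{\,pab})+(a^{2l+bg})\qquad\text{and}\qquad
\mu^-+(b^{\,l'+paa'+ag}).
\end{equation}
By Lemma~\ref{lemma:amalgam}, the sum of the pairs \eqref{eq:E} and \eqref{eq:M}
is realized by a module. This sum is the pair in the statement, since
\[
(2b-2)l+bl'+2l+bg=bG,\qquad 2al+(a-1)l'+l'+ag=aG. \qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
We may suppose that $\lambda$ has frequent parts of two sizes; in particular
$h\ge 2$. Let $a$ be the largest frequent part of $\lambda$, and let $a'<a$ be
another. Let $b$ be the largest frequent part of $\mu$. Then $\lambda(1)\le 2a$
and $\mu(1)\le 2b$. Put
\[
p=\lfloor h^3/b\rfloor,\qquad G=5h^8.
\]
We have $pab\le h^4$, $bG\le 5h^9$ and $paa'+aG\le h^5+5h^9$. We can therefore set
aside the parts $({a'}^{\,pab})+(a^{bG})$ from $\lambda$, and the parts
$(b^{\,paa'+aG})$ from $\mu$. The two partitions which remain have the same size.

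Suppose that the first of them has at least $h$ parts equal to some $c$, and that
the second has at least $h$ parts equal to some $d$. Then we remove $(c^d)$ from
the first and $(d^c)$ from the second; these parts are realized by $R(c,d)$. We
repeat this for as long as possible, and arrive at partitions $\lambda_0$ and
$\mu_0$ of the same integer $n_0$. In one of them no part occurs as many as $h$
times, and so
\[
2n_0\le (h-1)h(h+1)=h^3-h\le pb.
\]
Furthermore, since $h\ge 2$,
\[
2(2n_0+pab)^2+3n_0\le 2(h^3+h^4)^2+\tfrac32h^3\le \tfrac92h^8+\tfrac12h^8=G.
\]
By Proposition~\ref{prop:absorb}, there is a module which realizes $\lambda_0$ and
$\mu_0$ together with the parts set aside. Its direct sum with the modules
$R(c,d)$ realizes $(\lambda,\mu)$.
\end{proof}

\begin{example}
Let $\lambda=(7^m,3^{m'})$, where $m\equiv m'\bmod 10$, and let $\mu$ be the
partition of the same size with all parts equal to $10$. These are almost
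rectangular refinements of a common partition, in the sense of \cite[\S 4.1]{BW},
only if $10$ divides $m$. Theorem~\ref{thm:main} shows that $N(\lambda)$ and
$N(\mu)$ commute whenever $m$ and $m'$ are large.
\end{example}

\section{Divisibility conditions for commuting classes}

In this section $K$ is a perfect field, and $C_1,\dots,C_k$ are similarity classes
in $\Mat_n(K)$, where $k\ge 2$. After stating our criterion for these classes to
commute, we prove its necessity in \S 4.1 and its sufficiency in \S 4.2.

Let $C_i$ have cycle type $\prod_{f\in\mathcal{F}_i}f^{\lambda_{i,f}}$, where the
partitions $\lambda_{i,f}$ are non-empty. We write $\kappa(i,f)$ for the highest
common factor of the parts of $\lambda_{i,f}$. This is the \emph{part-size
invariant}, introduced in \cite[\S 3]{BW}, of the corresponding primary component.

\begin{definition}
Let $\ff=(f_1,\dots,f_k)\in\mathcal{F}_1\times\dots\times\mathcal{F}_k$. We denote
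by $\Delta(\ff)$ the set of degrees $[K(\theta_1,\dots,\theta_k):K]$, where each
$\theta_i$ runs over the roots of $f_i$ in an algebraic closure of $K$. We put
\[
d(\ff)=\hcf\Delta(\ff),\qquad
\kappa(\ff)=\lcm\bigl(\kappa(1,f_1),\dots,\kappa(k,f_k)\bigr).
\]
For $f\in\mathcal{F}_i$, we let $e(i,f)$ be the highest common factor of the
integers $d(\ff)/\deg f$, taken over those $\ff$ with $f_i=f$.
\end{definition}

If $K$ is finite then $d(\ff)$ is simply $\lcm(\deg f_1,\dots,\deg f_k)$.

\begin{theorem}\label{thm:general}
If $C_1,\dots,C_k$ commute, then the following conditions hold.
\begin{enumerate}
\item[(i)] Each partition $\lambda_{i,f}$ is $e(i,f)$-divisible.
\item[(ii)] There are integers $n_\ff$, with $n_\ff$ divisible by
$d(\ff)\kappa(\ff)$, such that
\[
\sum_{\ff\,:\,f_i=f}n_\ff=|\lambda_{i,f}|\deg f
\qquad\text{for all $i$ and all $f\in\mathcal{F}_i$.}
\]
\end{enumerate}
Conversely, for all $h$ and $k$ there is an integer $t(h,k)$, independent of $K$
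and $n$, with the following property. If the minimum polynomial of each $C_i$ has
degree at most $h$, and each part of each $\lambda_{i,f}$ occurs at least $t(h,k)$
times in that partition, then \textup{(i)} and \textup{(ii)} imply that
$C_1,\dots,C_k$ commute.
\end{theorem}

The conditions hold automatically if all of the classes are nilpotent. They also
hold if all of the eigenvalues lie in $K$ and every $\kappa(i,f)$ is $1$. In
contrast with Theorem~\ref{thm:main}, we do not claim a polynomial bound for
$t(h,k)$.

\subsection{Necessity of the conditions}

The argument here adapts the reduction to nilpotent classes in \cite[\S 2]{BW}.

\begin{lemma}\label{lemma:scalars}
Let $L$ be an extension of $K$ of finite degree $D$, and let $\theta\in L$ have
minimum polynomial $f$ over $K$. Let $Y$ be a nilpotent $L$-linear map with
partition $\nu$. Regarded as a $K$-linear map, $\theta+Y$ has cycle type
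$f^{(D/\deg f)\nu}$.
\end{lemma}

\begin{proof}
Since $f$ is separable, $f(\theta+Y)$ is the product of $Y$ and an invertible map
commuting with $Y$. So the nullity of $f(\theta+Y)^j$ over $K$ is $D$ times the
nullity of $Y^j$ over $L$. These nullities determine the cycle type, as in
\cite[Lemma~2.1]{BW}.
\end{proof}

Suppose that the matrices $X_i\in C_i$ commute. As $K$ is perfect, each $X_i$ has
semisimple and nilpotent parts which are polynomials in $X_i$, and the algebra
generated by the $k$ semisimple parts is a product of fields
$L=K(\theta_1,\dots,\theta_k)$. Correspondingly $K^n=\bigoplus_L V_L$, where $V_L$
is a vector space over $L$, on which $X_i$ acts as the sum of $\theta_i$ and a
nilpotent $L$-linear map. Let $\nu_{i,L}$ be the partition of this map, and let
$\ff$ be the tuple of minimum polynomials of the $\theta_i$.

By Lemma~\ref{lemma:scalars}, the summand $V_L$ contributes
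$([L:K]/\deg f_i)\nu_{i,L}$ to $\lambda_{i,f_i}$. This contribution is
$e(i,f_i)$-divisible, which proves (i). Every part of $\nu_{i,L}$ is a part of
$\lambda_{i,f_i}$, so $\dim_LV_L$ is divisible by $\kappa(i,f_i)$ for each $i$.
Hence $\dim_KV_L$ is divisible by $d(\ff)\kappa(\ff)$. We obtain (ii) by taking
$n_\ff$ to be the total dimension over $K$ of the summands belonging to $\ff$.

\subsection{Sufficiency of the conditions}

Let $\mathcal{E}$ be the set of triples $(i,f,a)$ such that $a$ is a part of
$\lambda_{i,f}$, and let $m\in\Z^{\mathcal{E}}$ record the multiplicities of these
parts. We call $u\in\Z^{\mathcal{E}}$ \emph{realizable} if there are commuting
matrices $X_1,\dots,X_k$ such that $X_i$ has $u(i,f,a)$ cyclic blocks with minimum
polynomial $f^a$ for each $(i,f,a)\in\mathcal{E}$, and no other blocks. Sums of
realizable vectors are realizable, and we have to show that $m$ is realizable.

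The realizable vectors, and also $m$, lie in the cone $\mathcal{C}$ of
non-negative real vectors $u$ for which the \emph{dimension}
$\sum_{f,a}u(i,f,a)\,a\deg f$ is independent of $i$. We construct two finite
families of realizable vectors. In each case we begin by choosing $\ff$, a degree
$D\in\Delta(\ff)$, and a corresponding field $L=K(\theta_1,\dots,\theta_k)$.

For the first family, choose a part $a_i$ of $\lambda_{i,f_i}$ for each $i$. Let
$l=\lcm(a_1,\dots,a_k)$, take $Y\in N(l)$ over $L$, and put
$X_i=\theta_i+Y^{l/a_i}$. By Lemma~\ref{lemma:scalars} we obtain a realizable
vector of dimension $Dl$, whose only non-zero coordinates are
\begin{equation}\label{eq:basic}
u(i,f_i,a_i)=\frac{D}{\deg f_i}\cdot\frac{l}{a_i}\qquad(1\le i\le k).
\end{equation}
The vectors of dimension $1$ in $\mathcal{C}$ form a product of $k$ simplices, and
each vertex of this product is a positive multiple of a vector \eqref{eq:basic}.
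So the first family generates $\mathcal{C}$ as a cone.

For the second family, let $Z(i,f)$ be the group of vectors
$\delta\in\Z^{\mathcal{E}}$ which are supported on the triples $(i,f,a)$ for fixed
$i$ and $f$, and which satisfy $\sum_a a\,\delta(i,f,a)=0$. Fix a basis for each
of these groups. Choose $i$, and a basis element $\delta$ of $Z(i,f_i)$; the
existence of $\delta$ implies that $\lambda_{i,f_i}$ has parts of at least two
sizes. For $j\ne i$ choose a part $a_j$ of $\lambda_{j,f_j}$, and let $b$ be the
least common multiple of these parts.

Let $\nu$ be the partition in which each part size of $\lambda_{i,f_i}$ occurs
$bt$ times, and let $\nu'$ be obtained by adding $\delta$ to these multiplicities.
Then $|\nu|=|\nu'|$. If $t$ is large enough, Theorem~\ref{thm:main} shows that
both $N(\nu)$ and $N(\nu')$ commute with $N(b^{|\nu|/b})$ over $L$. From a
commuting pair $X,Y$ of either kind, we form the matrices
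\[
X_i=\theta_i+X,\qquad X_j=\theta_j+Y^{b/a_j}\quad(j\ne i).
\]
This gives two realizable vectors whose difference is $(D/\deg f_i)\delta$, and we
place both in the second family.

Let $u_1,\dots,u_N$ be the members of the two families, and let $\Lambda$ be the
subgroup of $\Z^{\mathcal{E}}$ which they generate.

\begin{claim}
If conditions (i) and (ii) hold, then $m\in\Lambda$.
\end{claim}

\begin{proof}[Proof of Claim]
Fix $\ff$. Considering one prime at a time, we see that the highest common factor
of the numbers $\lcm(a_1,\dots,a_k)$, over all choices of the parts $a_i$, is
$\kappa(\ff)$. The dimensions of the vectors \eqref{eq:basic} belonging to $\ff$
therefore have highest common factor $d(\ff)\kappa(\ff)$. So some integral
combination $v_\ff$ of these vectors has dimension $n_\ff$.

Let $m'=m-\sum_\ff v_\ff$. By (ii), the component of $m'$ indexed by $i$ and $f$
lies in $Z(i,f)$. By (i) and \eqref{eq:basic}, its coordinates are divisible by
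$e(i,f)$, and so it lies in $e(i,f)Z(i,f)$. The second family shows that $\Lambda$
contains $(D/\deg f)Z(i,f)$ whenever $f_i=f$ and $D\in\Delta(\ff)$. These integers
$D/\deg f$ have highest common factor $e(i,f)$. Hence $m'\in\Lambda$, and the
claim follows.
\end{proof}

We finish with a standard argument about finitely generated semigroups; compare
\cite{Khovanskii}. The set of elements of $\Lambda$ of the form $\sum_j c_ju_j$,
with real coefficients $0\le c_j<1$, is finite. Express each of them as an
integral combination of the $u_j$. Let $c$ be the largest absolute value of a
coefficient used, and put $w=c\sum_ju_j$. Any $v\in\mathcal{C}\cap\Lambda$ is a
non-negative real combination of the $u_j$. On separating the coefficients into
their integer and fractional parts, we see that $v+w$ is a non-negative integral
combination of the $u_j$, and so is realizable.

If every coordinate of $m$ is at least the largest coordinate of $w$, then
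$m-w\in\mathcal{C}\cap\Lambda$, and so $m$ is realizable. The choice of $w$ depends
only on the degrees of the polynomials, the part sizes which occur, and the sets
$\Delta(\ff)$. For given $h$ and $k$ there are only finitely many possibilities
for these data. We may therefore take $t(h,k)$ to be the largest coordinate of any
of the resulting vectors $w$. This completes the proof of
Theorem~\ref{thm:general}.

\begin{example}
Let $f_1$, $f_2$ and $f_3$ be irreducible over $\F_q$, of degrees $1$, $2$ and
$3$. Let $C$ and $C'$ be classes of the same dimension, with cycle types
$f_1^{\lambda}f_2^{\mu}$ and $f_3^{\nu}$. Condition (i) says that $\lambda$ and
$\mu$ are $3$-divisible. Given this, condition (ii) says that the highest common
factor of the parts of $\nu$ divides both $|\lambda|/3$ and $|\mu|/3$. When all of
the parts are repeated sufficiently often, $C$ and $C'$ commute precisely when
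these two statements hold.
\end{example}

\section{Classes which do not commute}

We now show that neither hypothesis of Theorem~\ref{thm:main} can be omitted,
however large a multiplicity is demanded of a frequent part. Hypothesis (i) is
treated in \S 5.1, and hypothesis (ii) in \S 5.2.

\subsection{Blocks of more than twice the frequent size}

\begin{proposition}\label{prop:half}
Let $X$ and $Y$ be commuting nilpotent matrices, and let $a$ be a positive
integer. If every part of the partition of $Y$ is at least $2\rank X^a$, then
$X^{2a}=0$.
\end{proposition}

\begin{proof}
Let $I=\im X^a$ and $r=\dim I$. Since $I$ is invariant under $Y$, we have
$Y^rI=0$. The hypothesis gives $\ker Y^r\subseteq\im Y^r$, and so
$I\subseteq\im Y^r$. Hence $\im X^{2a}=X^aI\subseteq\im X^aY^r=Y^rI=0$.
\end{proof}

Suppose that $\lambda$ has one part equal to $2a+1$, and that its other parts are
at most $a$. By the proposition, $N(\lambda)$ commutes with no class $N(\mu)$ for
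which all parts of $\mu$ are at least $2a+2$. Here every size up to $a$ may be
frequent in $\lambda$, and $\mu$ may have frequent parts of many sizes. So the
factor of one half in Theorem~\ref{thm:main} is exact. (For $a=1$, in
characteristic zero, this example appears in \cite{KK}.)

The proposition also shows that $N(3^t,1^m)$ never commutes with $N((4t)^k)$. The
number $6h^9$ in Theorem~\ref{thm:main} therefore cannot be reduced to $h/4$.

\subsection{Commuting of classes $N(a^m,c)$ and $N(b^k)$}

For large $m$ these classes satisfy hypothesis (i) of Theorem~\ref{thm:main}, but
not hypothesis (ii). They are subject to an arithmetic obstruction which does not
follow from the equality of their dimensions.

\begin{theorem}\label{thm:obstruction}
Let $0<c<a\le b$, and let $a_0=a/\hcf(a,c)$. If $N(a^m,c)$ and $N(b^k)$ commute
over some field, then $a_0$ is coprime with $b$. Conversely, if $a_0$ is coprime
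with $b$ and $K$ is algebraically closed, then these classes commute over $K$
whenever $am+c=bk$ and $m$ is sufficiently large.
\end{theorem}

Thus $N(4^m,2)$ and $N(6^k)$ never commute, although their dimensions agree for
infinitely many $m$ and $k$.

The proof regards an $R$-module as a module over the hypersurfaces $x^a=sy^b$. This
point of view comes from the theory of support varieties \cite{Avramov}. We shall
use the following theorem of Eisenbud \cite[Theorem~6.1]{Eisenbud}. Let $O$ be a
regular local ring, and let $W$ be a non-zero element of its maximal ideal. Then
the minimal free resolution of a finitely generated $O/(W)$-module is given, in
all sufficiently large degrees, alternately by two square matrices $\Phi$ and
$\Psi$ over $O$ such that $\Phi\Psi=\Psi\Phi=WI$.

\begin{proof}[Proof of Theorem~\ref{thm:obstruction}]
Let $M$ realize $((a^m,c),(b^k))$ over a field $K$. Put
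\[
O=K[[s,x,y]],\qquad W=x^a-sy^b,\qquad Q=O/(W),
\]
and let $\pp$ be the prime ideal $(x,y)$. Then $M[[s]]$ is a finitely generated
$Q$-module.

\begin{claim}
The localization $M[[s]]_\pp$ has finite projective dimension over $Q_\pp$.
\end{claim}

\begin{proof}[Proof of Claim]
The module $M$ is free of rank $k$ over $K[y]/(y^b)$. Lift the matrix of $x$ to a
$k\times k$ matrix $X$ over $K[[y]]$. Then $X^a=y^bZ$, for a matrix $Z$ which
commutes with $X$. Let $L$ be $K[[s,y]]^k$, with $x$ acting as $X$. This is the
cokernel of the injective map $xI-X:O^k\to O^k$.

The element $W$ acts on $L$ as $y^b(Z-sI)$, which is injective. It follows that
$L/WL$ has a free resolution $0\to Q^k\to Q^k$. Now $\det(Z-sI)\notin\pp$, so
$Z-sI$ is invertible on $L_\pp$. Hence
$(L/WL)_\pp=(L/y^bL)_\pp=M[[s]]_\pp$.
\end{proof}

Since $s$ is a non-zero-divisor on both $Q$ and $M[[s]]$, the minimal resolution
of $M[[s]]$ over $Q$ reduces modulo $s$ to the minimal resolution of $M$ over
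$Q/sQ=A[[y]]$. We calculate the latter in large degrees.

The minimal resolution $F$ of $M$ over $A$ has $F_0=A^{m+1}$, and $F_i=A$ for
$i\ge 1$. Its differentials are given alternately by $x^c$ and $x^{a-c}$. Let $Y$
be the action of $y$ on $M$. Suppose that the component of $Y$ from the block of
size $c$ to itself is multiplication by $\phi\in A$. Then $Y$ lifts to a chain map
of $F$ which is multiplication by $\phi$ in all positive degrees. As $Y$ acts
nilpotently on $\Tor_1^A(M,K)$, the element $\phi$ is not a unit. In view of the
exact sequence
\[
0\longrightarrow M[[y]]\xrightarrow{\ y-Y\ }M[[y]]\longrightarrow M
\longrightarrow 0,
\]
the mapping cone of $y-Y$ on $F[[y]]$ is a free resolution of $M$ over $A[[y]]$.
In large odd degrees its differential is
\begin{equation}\label{eq:cone}
\begin{pmatrix} x^c & y-\phi\\ 0 & -x^{a-c}\end{pmatrix},
\end{equation}
and in large even degrees $c$ and $a-c$ are exchanged. No entry is a unit, so in
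large degrees the cone agrees with the minimal resolution.

It follows that the matrices $\Phi$ and $\Psi$ given by Eisenbud's theorem for
$M[[s]]$ are $2\times 2$, and have no unit entries. After a change of bases we may
suppose that $\Phi=(\Phi_{ij})$ is congruent to \eqref{eq:cone} modulo $(s,x^a)$.
The element $W$ is irreducible in $O$, by Eisenstein's criterion at $s$. Since
$\det\Phi\det\Psi=W^2$, and neither factor is a unit, $\det\Phi$ is a unit
multiple of $W$. Consequently $\Psi$ is a unit multiple of the adjugate of $\Phi$.

By the Weierstrass Preparation Theorem, $\Phi_{12}$ is a unit multiple of
$y-\psi$, for some non-unit $\psi\in K[[s,x]]$. Let $\chi$ and $\chi'$ be the
results of substituting $\psi$ for $y$ in $\Phi_{11}$ and $\Phi_{22}$. Then
\begin{equation}\label{eq:factor}
\chi\chi'\ \text{is a unit multiple of}\ x^a-s\psi^b,
\qquad \chi\equiv x^c \bmod (s,x^a).
\end{equation}

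Suppose that $x$ divides $\psi$. Since $b\ge a$, the series $x^a-s\psi^b$ is a
unit multiple of $x^a$, and so $x$ divides the non-units $\chi$ and $\chi'$. Hence
$\Phi_{11}$, $\Phi_{12}$ and $\Phi_{22}$ lie in $\pp$. Therefore
$\Phi_{12}\Phi_{21}=\Phi_{11}\Phi_{22}-\det\Phi$ lies in $\pp^2$. But
$\Phi_{12}\notin\pp^2O_\pp$, and so $\Phi_{21}\in\pp$. Thus all entries of $\Phi$
and $\Psi$ lie in $\pp$. The resolution then remains minimal in large degrees
after localization at $\pp$, which contradicts the claim.

So $\psi(s,0)$ is non-zero; let $v\ge 1$ be its order in $s$. By
\eqref{eq:factor}, $\chi$ is a unit multiple of a Weierstrass polynomial of degree
$c$ in $x$. Let $\xi$ be a root of this polynomial in an algebraic closure of
$K((s))$. Then $\xi^a=s\psi(s,\xi)^b$, and in particular $\xi\ne 0$. Let $w>0$ be
the valuation of $\xi$, normalized so that $s$ has valuation $1$.

If $w\le v$, then $\psi(s,\xi)$ has valuation at least $w$, and we obtain
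$aw\ge 1+bw$, which is impossible. So $w>v$, the valuation of $\psi(s,\xi)$ is
$v$, and $w=(1+bv)/a$. This applies to each of the $c$ roots, and their product
lies in $K[[s]]$. Hence $c(1+bv)/a$ is an integer. So $a_0$ divides $1+bv$, and is
coprime with $b$.

For the converse, choose $v\ge 1$ such that $a_0$ divides $1+bv$. Over an
algebraically closed field, $x^a-s^{1+bv}$ is a product of $a_0$ polynomials of
the form $x^{a/a_0}-\zeta s^{(1+bv)/a_0}$, with $\zeta\in K$. Since $a/a_0$
divides $a-c$, some product $f$ of these factors has degree $a-c$ in $x$. Let
\[
L=K[[s]][x]/(f),\qquad M=L/s^{bv}L,
\]
and let $y$ act on $M$ as $s^v$. As $L$ is free over $K[[s]]$, every part of the
$y$-partition of $M$ is equal to $b$.

On $L$ we have $x^a=s^{1+bv}$. So $x$ acts injectively, and $L/x^aL$ is a free
$A$-module of finite rank. Multiplication by $s$ identifies $M$ with the kernel of
the surjection
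\[
L/x^aL\longrightarrow L/sL\cong K[x]/(x^{a-c}).
\]
The $x$-partition of $M$ is therefore $(a^m,c)$ for some $m$. Any larger solution
of $am+c=bk$ is obtained by adding two rectangular partitions of the same size,
and these commute.
\end{proof}

\begin{thebibliography}{99}

\bibitem{Avramov}
L.~L.~Avramov, \emph{Modules of finite virtual projective dimension},
Invent. Math. \textbf{96} (1989), 71--101.

\bibitem{Basili}
R.~Basili, \emph{On the maximum nilpotent orbit intersecting a centralizer in
$M(n,K)$}, arXiv:1202.3369.

\bibitem{BP}
D.~J.~Benson and J.~Pevtsova, \emph{A realization theorem for modules of constant
Jordan type and vector bundles}, Trans. Amer. Math. Soc. \textbf{364} (2012),
6459--6478.

\bibitem{BDKOS}
D.~Bogdani\'c, A.~Djuri\'c, S.~Koljan\v{c}i\'c, P.~Oblak and K.~\v{S}ivic,
\emph{Jordan structures of nilpotent matrices in the centralizer of a nilpotent
matrix with two Jordan blocks of the same size}, arXiv:2212.08425.

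\bibitem{BW}
J.~R.~Britnell and M.~Wildon, \emph{On types and classes of commuting matrices
over finite fields}, J. London Math. Soc. (2) \textbf{83} (2011), 470--492;
arXiv:1001.0811.

\bibitem{CFP}
J.~F.~Carlson, E.~M.~Friedlander and J.~Pevtsova, \emph{Modules of constant Jordan
type}, J. Reine Angew. Math. \textbf{614} (2008), 191--234.

\bibitem{Eisenbud}
D.~Eisenbud, \emph{Homological algebra on a complete intersection, with an
application to group representations}, Trans. Amer. Math. Soc. \textbf{260}
(1980), 35--64.

\bibitem{IKM}
J.~Irving, T.~Ko\v{s}ir and M.~Mastnak, \emph{A proof of the Box Conjecture for
commuting pairs of matrices}, arXiv:2403.18574.

\bibitem{KK}
L.~Khatami and T.~Ko\v{s}ir, \emph{Jordan types commuting with a hook partition},
arXiv:2605.27692.

\bibitem{Khovanskii}
A.~G.~Khovanskii, \emph{Newton polyhedron, Hilbert polynomial, and sums of finite
sets}, Funct. Anal. Appl. \textbf{26} (1992), 276--281.

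\bibitem{Kosir}
T.~Ko\v{s}ir, \emph{Jordan types for pairs of commuting nilpotent matrices: a
survey}, arXiv:2606.02026.

\bibitem{Oblak}
P.~Oblak, \emph{On the nilpotent commutator of a nilpotent matrix},
Linear Multilinear Algebra \textbf{60} (2012), 599--612.

\bibitem{Riedtmann}
C.~Riedtmann, \emph{Degenerations for representations of quivers with relations},
Ann. Sci. \'Ecole Norm. Sup. (4) \textbf{19} (1986), 275--301.

\bibitem{Wilson}
R.~M.~Wilson, \emph{An existence theory for pairwise balanced designs, III: proof
of the existence conjectures}, J. Combin. Theory Ser. A \textbf{18} (1975),
71--79.

\bibitem{Zwara}
G.~Zwara, \emph{Degenerations of finite-dimensional modules are given by
extensions}, Compositio Math. \textbf{121} (2000), 205--218.

\end{thebibliography}

\end{document}
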